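\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Vb}{V_{\mathrm{bl}}}
\newcommand{\Bb}{\mathcal{B}_{\mathrm{bl}}}
\newcommand{\Vw}{V_{\mathrm{w}}}
\newcommand{\tb}{\widetilde{\beta}}
\newcommand{\ydg}{{}^{\kk\Gamma}_{\kk\Gamma}\mathcal{YD}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
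\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\GK}{GKdim}

\title[Rigid Nichols algebras of finite GK-dimension]{Rigid Nichols algebras of finite Gelfand--Kirillov dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the rigidity of every Nichols algebra of finite Gelfand--Kirillov dimension whose braiding is a sum of blocks and points. This extends the rigidity theorem of Angiono, Kochetov and Mastnak from diagonal type to the whole class of Andruskiewitsch, Angiono and Heckenberger, and supplies its converse. The exceptions include ``braided Lie algebras'' with nonzero bracket whose braiding is connected and not symmetric.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic $0$. The enveloping algebra of a Lie algebra is a graded deformation of a symmetric algebra, so the graded deformations of a Nichols algebra $\cB(V)$ play the role of Lie brackets on the braided vector space $V$. One calls $\cB(V)$ \emph{rigid} if all its graded deformations as a braided bialgebra, the braiding being fixed, are trivial.

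Angiono, Kochetov and Mastnak \cite[Theorem 6.4]{AKM} proved that $\cB(V)$ is rigid when $V$ is of diagonal type and has a finite root system. (It must be understood that no vertex of the Dynkin diagram has label $1$, as symmetric algebras show.) Their method is to check that no defining relation has the Yetter--Drinfeld degree of a generator. Later work has concentrated on finite dimension, where Meir \cite{Me} related rigidity to the problem of generation in degree one; see \cite{Li,ASc} for recent work on that problem.

For diagonal braidings, the root system is finite if and only if the Gelfand--Kirillov dimension is finite \cite{AGI}. Andruskiewitsch, Angiono and Heckenberger \cite{AAH} classified the Nichols algebras of finite Gelfand--Kirillov dimension in a larger class of braidings over abelian groups, the \emph{sums of blocks and points}. Besides diagonal type, their list contains the Jordan and super Jordan planes and the Laistrygonian, Poseidon and Cyclop algebras.

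Our main result (Theorem \ref{thm:main}) is a criterion for rigidity that applies to every algebra in this list, whether or not its diagram is connected. It has the following consequences. The algebra is rigid if no point has label $1$ and no point is attached to a super Jordan block with weak interaction (Corollary \ref{cor:rigid}); in the absence of blocks this is the theorem of \cite{AKM}. In diagonal type, with the label $1$ allowed, the sufficient condition of \cite{AKM} is also necessary (Corollary \ref{cor:diag}), whereas in the presence of blocks it is not. Among the connected sums of one block and one point, exactly three are not rigid (Subsection \ref{ss:three}). We also show that finiteness of the root system in \cite{AKM} cannot be weakened to subexponential growth (Subsection \ref{ss:growth}).

The proof reduces the problem to one of diagonal type that is equivariant for several copies of $\mathfrak{sl}_2$ and $\mathfrak{osp}(1|2)$, and then uses the computation of \cite{AKM}. The passage to diagonal type by taking coinvariants comes from \cite{AAH}. These two Lie superalgebras appear in the doubles of the Jordan and super Jordan planes \cite{ADP,AP}; see also \cite{HV} for Lie-theoretic counterparts of the algebras in \cite{AAH}. Liftings of the \emph{bosonizations} of the two planes, which are a different matter, were studied in \cite{AAH2}.

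We do not treat pale blocks, which lie outside the class of sums of blocks and points. Nor do we settle the rigidity of finite-dimensional Nichols algebras with arbitrary braiding.

\section{Preliminaries}

\subsection{Yetter--Drinfeld modules}

Let $\Gamma$ be an abelian group, and write $\Lambda=\Gamma\times\widehat\Gamma$ additively. Put
\[
\beta\big((g,\chi),(h,\psi)\big)=\psi(g),\qquad \tb(d,e)=\beta(d,e)\beta(e,d).
\]
A locally finite object $X$ of $\ydg$ is $\Lambda$-graded, $X_{(g,\chi)}$ being the generalized $\chi$-eigenspace in $X_g$. If $\Gamma$ acts semisimply, the braiding $c$ is diagonal and given by $\beta$. Two objects $X,X'$ \emph{commute} if $c^2=\id$ on $X\ot X'$. In that case $\cB(X\oplus X')=\cB(X)\ot\cB(X')$.

We write $\cB(X)=T(X)/\cI(X)$ and $\cI'(X)=X\cI(X)+\cI(X)X$, and call $R(X)=\cI(X)/\cI'(X)$ the space of \emph{minimal relations}. Brackets denote braided commutators, and $P(\cU)$ is the space of primitive elements of a Hopf algebra $\cU$ in $\ydg$. A dot denotes an action, in particular the adjoint action of the bosonization $\cU\#\kk\Gamma$ on $\cU$.

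Let $M$ be a Yetter--Drinfeld module over $\cU\#\kk\Gamma$, with induced coaction $\rho\colon M\to\cU\ot M$. Write $\rho(m)=\sum p\ot m'$, and let $h$ denote the $\Gamma$-degree of $m'$ in each term. For $v\in P(\cU)_g$ the Yetter--Drinfeld condition reads
\begin{equation}\label{eq:yd}
\rho(v\cdot m)=\sum\big(vp\ot m'+(g\cdot p)\ot v\cdot m'-(g\cdot p)(h\cdot v)\ot g\cdot m'\big).
\end{equation}
We call $m$ \emph{singular} if $\rho(m)=1\ot m$. By \cite[Proposition 8.6]{HS},
\begin{equation}\label{eq:split}
\cB(X\oplus X')=\cB\big(\cB(X)\cdot X'\big)\#\cB(X),
\end{equation}
where the first factor is a Nichols algebra over $\cB(X)\#\kk\Gamma$.

\subsection{Graded deformations and liftings}

Let $V\in\ydg$ be finite-dimensional. For a subspace $\cJ\subseteq T(V)$, let $\gr\cJ$ be the span of the leading terms of its elements. By a \emph{lifting} of $\cB(V)$ we mean a quotient $\cU=T(V)/\cJ$ by a biideal in $\ydg$ such that $\gr\cJ=\cI(V)$. It is \emph{trivial} if $\cJ=\cI(V)$. It is \emph{split} if the identification $\gr\cU=\cB(V)$ is induced by a filtered isomorphism of objects $\cU\to\cB(V)$. In a split lifting, $V$ is a direct summand.

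The graded deformations of $\cB(V)$ in $\ydg$ correspond, by setting the parameter equal to $1$, to the filtered bialgebra structures on the object $\cB(V)$ with associated graded bialgebra $\cB(V)$ \cite[Section 2.3]{AKM}. Such a bialgebra is generated by its primitive elements, which form a copy of $V$. Hence a nontrivial graded deformation exists if and only if a nontrivial split lifting does.

If $\Gamma$ is generated by the support of $V$ and acts faithfully on $V$, then the linear maps that commute with the braiding with $V$ are exactly the morphisms of $\ydg$. For this \emph{faithful realization}, deformations in $\ydg$ are the same as deformations as a braided bialgebra.

We will also take leading terms after assigning arbitrary positive weights to the summands of a direct decomposition. The next lemma, which is the idea behind \cite[Theorem 5.3]{AKM}, holds for any such grading.

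\begin{lem}\label{lem:first}
Let $\cJ$ be a biideal of $T(X)$ with $\gr\cJ=\cI(X)$. Then $P(T(X)/\cJ)=X$. If $\cJ\ne\cI(X)$, then in the least degree in which $\cI(X)\not\subseteq\cJ$ the quotient map annihilates $\cI'(X)$ and induces a nonzero morphism $R(X)\to X$.
\end{lem}

\begin{proof}
The leading term of a primitive element is primitive in $\cB(X)$, so it lies in $X$. Subtracting it and repeating gives the first claim. If $r\in\cI(X)$ has the least degree in question, each term of $\Delta(r)-r\ot1-1\ot r$ has a factor in $\cI(X)$ of smaller degree. Thus $r$ is primitive modulo $\cJ$.
\end{proof}

\subsection{Nichols algebras of diagonal type}

Let $X$ be of diagonal type with finite root system. Let $e_1,\dots,e_\theta\in\Z^\theta$ be the multidegrees of its vertices and $\chi$ the bicharacter of $\Z^\theta$ given by the braiding. Vertices with label $1$ are necessarily isolated. A finite presentation of $\cB(X)$ was found in \cite{An} and is reproduced in \cite[Theorem 6.1]{AKM}.

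\begin{prop}[{\cite[Proposition 6.2]{AKM}}]\label{prop:akm}
Suppose that no vertex of $X$ has label $1$. Then, in any realization of $X$ as a sum of one-dimensional objects of $\ydg$, no minimal relation has the $\Lambda$-degree of a vertex.\qed
\end{prop}

\begin{lem}\label{lem:shift}
Suppose that no vertex of $X$ has label $1$. Let $\gamma\in\Z^\theta$ satisfy $R(X)_\gamma\neq0$, $\chi(\gamma,\gamma)=1$ and $\chi(\gamma,e_t)\chi(e_t,\gamma)=1$ for all $t$. Then $R(X)_{\gamma+e_t}=0$ for all $t$.
\end{lem}

\begin{proof}
Write $\gamma=m\gamma_0$ with $\gamma_0$ indivisible. We first show that $\chi(\gamma,\gamma_0)=1$. The square and the $m$-th power of this scalar equal $1$, so we may assume $m$ is even. The relations of \cite[Theorem 6.1]{AKM} whose multidegree is divisible by $2$ are of two kinds. The first are powers of root vectors, with exponent equal to the order of $\chi(\gamma_0,\gamma_0)$, and for them the claim is clear. The second are three relations on two adjacent vertices $i,j$, with $m=2$ and with $\gamma_0$ a root:
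\begin{itemize}
\item $\gamma_0=e_i+e_j$, where neither label is $-1$;
\item $\gamma_0=2e_i+e_j$, where $3e_i+e_j$ is a root;
\item $\gamma_0=3e_i+2e_j$, where $5e_i+4e_j$ is a root.
\end{itemize}
Suppose $\chi(\gamma,\gamma_0)=-1$ in one of these cases. Reflect the rank two diagram so that $\gamma_0$ becomes simple. Its label is then a primitive fourth root of unity, and the edge has label $-1$. The only such diagram in \cite[Table 1]{H} is of Cartan type $B_2$, with second label $-1$. It is invariant under reflections and satisfies none of the three conditions above, a contradiction.

Now complete $\gamma_0$ to a basis of $\Z^\theta$. For each of the other basis vectors $e$, replace $\chi(\gamma_0,e)$ by $1$ and $\chi(e,\gamma_0)$ by $\chi(e,\gamma_0)\chi(\gamma_0,e)$. The new bicharacter is a cocycle twist of $\chi$, so it gives the same multidegrees of minimal relations, and $\gamma$ lies in both of its kernels. In its faithful realization, $\gamma+e_t$ and $e_t$ have the same $\Lambda$-degree. Apply Proposition \ref{prop:akm}.
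\end{proof}

\subsection{Blocks and points}

A \emph{sum of blocks and points} is a finite direct sum
\[
V=\bigoplus_b V_b\oplus\bigoplus_j\kk z_j
\]
in $\ydg$ of the following form. The \emph{point} $z_j$ has degree $d_j=(g_j,\chi_j)$ and \emph{label} $q_j=\beta(d_j,d_j)$. The \emph{block} $V_b$ has degree $d_b=(g_b,\chi_b)$ and a basis $x_b,y_b$ with
\[
h\cdot x_b=\chi_b(h)x_b,\qquad h\cdot y_b=\chi_b(h)\big(y_b+a_b(h)x_b\big),\qquad h\in\Gamma,
\]
where $a_b\colon\Gamma\to\kk$ is additive and $a_b(g_b)=1$. We put $\ep_b=\beta(d_b,d_b)$, and regard $a_b$ also as a function on $\Lambda$. Blocks of larger size give infinite Gelfand--Kirillov dimension \cite{AAH}. The \emph{components} of $V$ are those of the graph joining two summands when they do not commute. We need the following part of the main theorem of \cite{AAH}, whose standing hypothesis was proved in \cite{AGI}.

\begin{thm}\label{thm:aah}
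Suppose $\GK\cB(V)<\infty$. Then $\ep_b=\pm1$, distinct blocks commute, and $V$ is the sum of $\Vw$ and of some Cyclop components, as follows.
\begin{enumerate}
\item For every block $b$ and point $j$ of $\Vw$ we have $\tb(d_b,d_j)=1$, and $n_{jb}:=-2a_b(d_j)$ is a nonnegative integer, which is even if $\ep_b=-1$.
\item A Cyclop component is $V_b\oplus\kk z_2$ or $V_b\oplus\kk z_2\oplus\kk z_3$. Here $\ep_b$, $q_2$, $q_3$, $\tb(d_b,d_2)$, $\tb(d_2,d_3)$ and $a_b(d_2)$ all equal $-1$, and $\kk z_3$ commutes with $V_b$.\qed
\end{enumerate}
\end{thm}

We call $V$ \emph{weak} if $V=\Vw$. The \emph{ghost} of \cite{AAH} is $n_{jb}$ if $\ep_b=1$ and $n_{jb}/2$ if $\ep_b=-1$. In our normalization, omitting the index $b$ and putting $w=yx+xy$, the defining relations of $\cB(V_b)$ are
\begin{align*}
yx-xy+\tfrac12x^2&=0 &&\text{(Jordan plane, $\ep_b=1$),}\\
x^2=0,\qquad yw-wy+xw&=0 &&\text{(super Jordan plane, $\ep_b=-1$).}
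\end{align*}

Let $X$ be a Cyclop component. Grade $T(X)$ by $\Z^3$, giving $V_b,z_2,z_3$ the multidegrees $e_1,e_2,e_3$ (omit the last coordinate if there is no $z_3$). If a point commutes with $X$ and has the $\Lambda$-degree corresponding to $\delta\in\Z^3$, then $\delta_1-\delta_2=0$ and $(-1)^{\delta_2}=(-1)^{\delta_1+\delta_3}=1$. So $\delta$ lies in
\[
\Theta=\{\delta\in(2\Z)^3\mid\delta_1=\delta_2\},
\]
and the point has label $1$. Likewise, every $\delta$ of $\Lambda$-degree $0$ lies in $\Theta$.

\begin{lem}\label{lem:cyclop}
Let $\alpha\in\Theta+e_t$. If $t=1$, then $R(X)_\alpha=0$. If $t\ne1$, then every morphism from $T(X)_\alpha$ to a one-dimensional object that annihilates $\cI'(X)_\alpha$ also annihilates $\cI(X)_\alpha$.
\end{lem}

\begin{proof}
The presentations of $\cB(X)$ are listed in the tables in the Introduction of \cite{AAH}. The multidegrees of relations with exactly one odd coordinate are $(3,0,0)$, $(2,1,0)$ and $(2,2,1)$. Only the last lies in some $\Theta+e_t$, and then $t=3$. For $v\in V_b$ put $s_v=[v\cdot z_2\cdot z_3,z_2]$. The element $s_x$ is a relation, and the relation of multidegree $(2,2,1)$ is a linear combination of $[x,s_y]$ and $(x\cdot z_2\cdot z_3)(x\cdot z_2)$. Let $\lambda$ be the eigenvalue of $g_b$ on $T(X)_\alpha$. Modulo $\cI'(X)$, these two elements are the images of $[y,s_y]$ and $(y\cdot z_2\cdot z_3)(x\cdot z_2)$ under $\lambda^{-1}g_b-1$. So the morphism annihilates them.
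\end{proof}

\section{Reduction to an equivariant problem of diagonal type}\label{s:red}

In this section $V$ is weak and $\GK\cB(V)<\infty$. The realization need not be faithful. Let $\Vb$ be the sum of the blocks and $\Bb=\cB(\Vb)=\bigotimes_b\cB(V_b)$. Let $A\subseteq\Bb$ be the subalgebra generated by all $x_b$ and by the $w_b$ with $\ep_b=-1$. For such $b$,
\[
x_bw_b=w_bx_b,\qquad \Delta(w_b)=w_b\ot1+1\ot w_b-x_b\ot x_b.
\]
Thus $A$ is a Hopf subalgebra on which $\Gamma$ acts semisimply. By the defining relations, $y_b\cdot A\subseteq A$, the left ideal $\Bb A^+$ is two-sided, and the ordered monomials in the $y_b$ form a basis modulo this ideal. Since $P(A)$ is spanned by the $x_b$, the graded dual of $A$ is generated in degree $1$.

Let $\cC$ be the category of finite-dimensional Yetter--Drinfeld modules $M$ over $\Bb\#\kk\Gamma$ such that $\Gamma$ acts semisimply, the degrees lie in the subgroup of $\Lambda$ generated by those of $V$, $A^+\cdot M=0$ and $\rho(M)\subseteq A\ot M$. It is closed under tensor products and subquotients. The last two conditions show that its braiding is that of $\ydg$, hence diagonal. We use the same terminology for unions of objects of $\cC$.

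Define operators on $M\in\cC$ by
\[
E_bm=y_b\cdot m,\qquad \rho(m)=1\ot m+\sum_bx_b\ot F_bm+\cdots,
\]
and let $a_b$ act on $M_d$ as the scalar $a_b(d)$. The $F_b$ determine $\rho$. So the morphisms of $\cC$ are the $\Lambda$-graded maps commuting with all $E_b$ and $F_b$, and $m$ is singular if and only if all $F_bm$ vanish. As $\tb(d_b,\cdot)=1$ on the degrees of $M$, formula \eqref{eq:yd} becomes
\begin{equation}\label{eq:ydy}
\rho(y_b\cdot m)=\sum\Big(\big(y_b\cdot p-a_b(h)(g_b\cdot p)x_b\big)\ot m'+(g_b\cdot p)\ot y_b\cdot m'\Big).
\end{equation}
Give $E_b,F_b$ the degrees $d_b,-d_b$, and form commutators with the commutation factor $\beta$. Operators belonging to different blocks commute, and \eqref{eq:ydy} gives
\[
F_bE_b-\ep_bE_bF_b=-a_b,\qquad [a_b,E_b]=E_b,\qquad [a_b,F_b]=-F_b.
\]
Therefore $M$ is a module over the color Lie superalgebra $\fs=\bigoplus_b\fs_b$, where $\fs_b=\mathfrak{sl}_2$ if $\ep_b=1$ and $\fs_b=\mathfrak{osp}(1|2)$ if $\ep_b=-1$. It acts on tensor products by color derivations.

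If $z$ is singular of degree $d$ and $n_b=-2a_b(d)$, then $F_bE_b^rz=c_rE_b^{r-1}z$, where
\begin{equation}\label{eq:cr}
c_r=\begin{cases}
r(n_b+1-r)/2,&\ep_b=1,\\
(n_b+1-r)/2,&\ep_b=-1,\ r\text{ odd},\\
-r/2,&\ep_b=-1,\ r\text{ even}.
\end{cases}
\end{equation}
Finite-dimensional modules over each $\fs_b$ are completely reducible \cite{DH}. Applying this to one block at a time, we see that $\cC$ is semisimple. A simple object is generated by a singular vector $z$, is determined by the degree $d$ of $z$, and has the basis $\prod_bE_b^{r_b}z$, $0\le r_b\le n_b$. In particular,
\begin{equation}\label{eq:neg}
a_b(d)\le0\quad\text{for the degree $d$ of any nonzero singular vector in $\cC$.}
\end{equation}

Let $M_j=\Bb\ot\kk z_j$ be the Yetter--Drinfeld module induced from $\kk z_j$. If $\cU$ is a quotient Hopf algebra of $T(V)$ in which $\cI(\Vb)$ vanishes, the adjoint action gives a module map $\pi\colon M_j\to\cU$, and
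\begin{equation}\label{eq:pi}
\Delta(\pi m)=\pi m\ot1+(\id\ot\pi)\rho(m).
\end{equation}
For $\cU=\cB(V)$, denote the image of $\pi$ by $L_j$ and its kernel, a Yetter--Drinfeld submodule, by $Q_j$. The next lemma reformulates computations of \cite{AAH}.

\begin{lem}\label{lem:L}
The module $L_j$ is the simple object of $\cC$ with singular vector $z_j$. The $\Bb$-module $Q_j$ is generated by the elements $x_b\cdot z_j$, $w_b\cdot z_j$ (for $\ep_b=-1$) and $y_b^{n_{jb}+1}\cdot z_j$.
\end{lem}

\begin{proof}
By \eqref{eq:yd}, $x_b\cdot z_j$ is singular, and $w_b\cdot z_j$ is singular modulo the submodule that it generates. The quotient $M_j/\Bb A^+z_j$ has a basis of monomials in the $y_b$. On it $A^+$ acts by zero and $\Gamma$ acts semisimply, and by \eqref{eq:ydy} its coaction has coefficients in $A$. By \eqref{eq:cr}, the vectors $y_b^{n_{jb}+1}\cdot z_j$ are singular there, and the quotient by them is simple. By \eqref{eq:pi}, all the listed elements are successively primitive of degree at least $2$ in $\cB(V)$, hence zero.
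\end{proof}

Put $L=\bigoplus_jL_j$, so that $\cB(V)=\cB(L)\#\Bb$ by \eqref{eq:split}. The space $L$ is of diagonal type and $\GK\cB(L)<\infty$, so $L$ has a finite root system \cite{AGI}. Call a point $j$ \emph{symmetric} if $\tb(d_j,d_k)=1$ for all points $k$, including $k=j$. Write $L=S\oplus N$, where $S$ is the sum of the $L_j$ with $j$ symmetric and $N$ is the sum of the others. Then $S$ commutes with $L$. Every vertex of $L$ with label $1$ is isolated, so it lies in $S$. The ideal $\cI(L)$ is generated by $[S,L]$ and $\cI(N)$.

\begin{lem}\label{lem:cg}
The object $L_i\ot L_j$ is multiplicity free, and its singular vectors have the degrees $d_i+d_j+\sum_bm_bd_b$ with $0\le m_b\le\min(n_{ib},n_{jb})$. If $i=j$, the braiding acts on the corresponding summand by $q_i\prod_b(-1)^{m_b}\ep_b^{\lfloor m_b/2\rfloor}$.
\end{lem}

\begin{proof}
The graded dimension of $L_i\ot L_j$ is a product over the blocks, and so is the graded trace of $q_i^{-1}c$ on $L_i\ot L_i$. With $(n)=1+t+\dots+t^{n-1}$, the claims follow from the identities
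\begin{align*}
(n+1)(n'+1)&=\sum_{m=0}^{\min(n,n')}t^m(n+n'-2m+1),\\
\sum_{l=0}^n\ep^lt^{2l}&=\sum_{m=0}^n(-1)^m\ep^{\lfloor m/2\rfloor}t^m(2n-2m+1),
\end{align*}
the second of which holds for $\ep=\pm1$ with $\ep^n=1$.
\end{proof}

Give $T(L)$ the multigrading in which the $L_j$ have independent multidegrees $\alpha_j$. Let $\nu$ be the linear form with $\nu(\alpha_j)=1+\frac12\sum_bn_{jb}$. An element of multidegree $\alpha$ and $\Lambda$-degree $d$ has degree $\nu(\alpha)+\sum_ba_b(d)$ with respect to $V$. Comparing the least eigenvalues of each $a_b$, we obtain
\begin{equation}\label{eq:nu}
\nu(\alpha_k)<\nu(\alpha)\quad\text{if $|\alpha|\ge2$ and $\Hom_{\cC}(T(L)_\alpha,L_k)\ne0$.}
\end{equation}
Call a biideal $\cJ\subseteq T(L)$ in $\cC$ \emph{flat} if $\gr\cJ=\cI(L)$ for the grading by $\nu$.

\begin{prop}\label{prop:red}
\begin{enumerate}
\item If $\cJ$ is flat, then $(T(L)/\cJ)\#\Bb$ is a split lifting of $\cB(V)$, which is trivial only if $\cJ=\cI(L)$.
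\item Suppose that, for every block $b$ and point $j$, we have $d_j\ne0$, and also $d_j\neq-d_b$ if $\ep_b=-1$. Then every lifting $\cU$ in which $V$ is a direct summand arises in this way.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The Hopf algebra $T(L)\#\Bb$ is a graded quotient of $T(V)$. Any biideal $\cJ$ in $\cC$ is $\Lambda$-graded, so its leading terms for $\nu$ and for the degree with respect to $V$ agree. Hence $(T(L)/\cJ)\#\Bb$ is a lifting if and only if $\cJ$ is flat. It is split because $\Gamma$ acts semisimply on $T(L)/\cJ$.

(2) The function $\sum_ba_b$ is at most $1$ on the degrees of $V$ and at least $2$ on those of $\cI(\Vb)$. A homogeneous element of $\cI(\Vb)$ of least degree with nonzero image in $\cU$ would be primitive, hence in $V$. So $\cI(\Vb)$ vanishes in $\cU$.

Next we show that $\pi(Q_j)=0$ in $\cU$. Otherwise, take a generator $r$ from Lemma \ref{lem:L} of least degree with $\pi r\ne0$, and let $d$ be its $\Lambda$-degree. By \eqref{eq:pi}, $\pi r\in V_d$. If $r=y_b^{n_{jb}+1}\cdot z_j$, then $a_b(d)=1+n_{jb}/2\ge1$. This forces $d=d_b$ and $n_{jb}=0$, so $d_j=0$, which is excluded. If $r=x_b\cdot z_j$ or $r=w_b\cdot z_j$, let $\lambda=\beta(d_b,d)$. Then $r$ is the image of $y_b\cdot z_j$, respectively $y_b^2\cdot z_j$, under $\lambda^{-1}g_b-1$. As $V$ is a direct summand of $\cU$, we get $\pi r\in(\lambda^{-1}g_b-1)V_d$. This space is zero unless $d=d_b$, which means $d_j=0$, respectively $d_j=-d_b$ with $\ep_b=-1$. Both are excluded.

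We thus have a surjection of Hopf algebras $T(L)\#\Bb\to\cU$. Let $\cJ$ be the largest biideal of $T(L)$ in $\cC$ contained in its kernel, and put $K=T(L)/\cJ$. It remains to show that $K\#\Bb\to\cU$ is injective, and it suffices to check this on primitive elements. A primitive element of $K\#\Bb$ is the sum of its projection to $\Bb$, which lies in $\Vb$, and a singular element of $P(K)$. By \eqref{eq:neg}, these two kinds of elements have no $\Lambda$-degree in common. Since $\Vb$ embeds in $\cU$, a homogeneous primitive element of the kernel is a singular element of $P(K)$. Under the $E_b$ it generates a subobject of $P(K)$ contained in the kernel. This subobject is zero by the maximality of $\cJ$.
\end{proof}

\section{Three constructions of deformations}

Let $V$ be a sum of blocks and points with $\GK\cB(V)<\infty$. The notation of Section \ref{s:red} now refers to $\Vw$. A split lifting of $\cB(\Vw)$ gives one of $\cB(V)$ by tensoring with the Nichols algebras of the Cyclop components.

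\subsection{Lie superalgebras}

\begin{prop}\label{prop:lie}
Let $\mu\colon S\ot L\to L$ be a morphism in $\cC$ that makes $S$ a color Lie superalgebra and $N$ an $S$-module. Then $\cI(N)$ and the elements $[s,v]-\mu(s\ot v)$, $s\in S$, $v\in L$, generate a flat biideal. It differs from $\cI(L)$ if $\mu\ne0$.
\end{prop}

\begin{proof}
Since $S$ commutes with $L$, the elements $[s,v]-\mu(s\ot v)$ are primitive, so we get a biideal $\cJ$ in $\cC$. For the same reason, the action of $S$ on $T(N)$ by color derivations commutes with the braid groups, and so preserves $\cI(N)$. Hence $T(L)/\cJ$ is the smash product of $\cB(N)$ and the enveloping algebra of $S$. By \eqref{eq:nu}, $\gr\cJ\supseteq\cI(L)$. The PBW theorem for color Lie superalgebras \cite{Sch} gives equality.
\end{proof}

\subsection{Central extensions}

\begin{defn}\label{def:central}
Let $X$ be $N$ or a Cyclop component, and let $k$ be a symmetric point; in the Cyclop case assume $L_k=\kk z_k$. A \emph{central datum} is a morphism $u\colon T(X)\to L_k$, in $\cC$ or $\ydg$ respectively, which is supported in one multidegree $\alpha$ and satisfies $u(\cI'(X))=0$, $u(\cI(X))\ne0$ and
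\begin{equation}\label{eq:sym}
(\id-c)(u\ot u)\Delta\big(\cI(X)_{2\alpha}\big)=0.
\end{equation}
\end{defn}

The conditions preceding \eqref{eq:sym} imply that every vertex of $L_k$ has label $1$. For a Cyclop component this was noted before Lemma \ref{lem:cyclop}. For $X=N$, the map $R(N)\to L_k$ is onto, and we apply Proposition \ref{prop:akm} to the span of the vertices of $L$ with label different from $1$. In particular, \eqref{eq:sym} is automatic when $\dim L_k=1$. It therefore matters only when $k$ and a point that is not symmetric are attached to the same block.

In the following proof, the coordinates of $u$ are adjoined to the dual Nichols algebra in the manner of Lusztig's divided powers \cite{Lu}. Compare the distinguished pre-Nichols algebras of \cite{An2} and the use of the shuffle algebra in \cite{ASc}.

\begin{prop}\label{prop:central}
If a central datum exists, then $\cB(V)$ has a nontrivial split lifting.
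\end{prop}

\begin{proof}
Put $Z=L_k$. In the graded dual of $T(X)$, the subalgebra generated by $X^*$ is $\cB^*=\cI(X)^\perp$. A functional of positive degree annihilates $\cI'(X)$ if and only if its reduced coproduct lies in $\cB^*\ot\cB^*$. This applies to the elements of $Y=u^*(Z^*)$.

We claim that $[Y,X^*]\subseteq\cB^*$. Let $\eta\in Y$ and $\varphi\in X^*$. Since $Z$ commutes with $X$, the terms $\eta\ot\varphi$ and $\varphi\ot\eta$ cancel in the coproduct of $[\eta,\varphi]$. So $[\eta,\varphi]$ annihilates $\cI'(X)$. If $X$ is a Cyclop component, then $\alpha\in\Theta$ and the claim follows from Lemma \ref{lem:cyclop}. If $X=N$, decompose $\eta$ according to the multigrading by the vertices of $N$. Each component either lies in $\cB^*$ or has a multidegree $\gamma$ as in Lemma \ref{lem:shift}, and the claim follows from that lemma.

Condition \eqref{eq:sym} says that $[Y,Y]\subseteq\cB^*$. Hence the subbialgebra $\cE$ generated by $X^*$ and $Y$ is spanned over $\cB^*$ by the ordered monomials in a basis of $Y$. The biideal $\cE^\perp$ is a subobject, being the intersection of the kernels of the morphisms $T(X)\to(X\oplus Z)^{\ot m}$ built from $\Delta$, $u$ and the projection to $X$. Let $\cP=T(X)/\cE^\perp$. If $Z$ is given the multidegree $\alpha$, then
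\begin{equation}\label{eq:dim}
\dim\cP_\gamma\le\dim\big(\cB(X)\ot\cB(Z)\big)_\gamma\quad\text{for all }\gamma.
\end{equation}

In degrees below $|\alpha|$, the algebra $\cP$ agrees with $\cB(X)$. So the image of $\cI(X)_\alpha$ in $\cP$ is primitive, and $u$ identifies it with $Z$. Write $\cP=T(X\oplus Z)/\cJ$. Take leading terms with respect to $\nu$ if $X=N$, and with respect to the usual degree otherwise. In both cases $Z$ has smaller weight than $T(X)_\alpha$, by \eqref{eq:nu} in the first. Therefore $\gr\cJ$ is a multigraded biideal that meets $X\oplus Z$ trivially. It is thus contained in $\cI(X\oplus Z)$, and equality follows from \eqref{eq:dim}. Also $\cJ\neq\cI(X\oplus Z)$, because $\cI(X)_\alpha$ does not vanish in $\cP$.

If $X=N$, tensor $\cP$ with the Nichols algebra of the remaining summands of $S$ and apply Proposition \ref{prop:red}(1). If $X$ is a Cyclop component, tensor $\cP$ with the Nichols algebra of the remaining summands of $V$. This lifting is split: writing $u(p)=\eta(p)z_k$, and using a bar for the image in $\cB(X)$, the map
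\[
\cP\to\cB(X)\ot\kk[z_k],\qquad p\mapsto\sum_{m\ge0}\frac1{m!}\,\overline{p_{(1)}}\ot\eta^m(p_{(2)})z_k^m
\]
is a filtered morphism that induces the identity on $\gr\cP$.
\end{proof}

\subsection{A sporadic deformation}

\begin{prop}\label{prop:spor}
If $\ep_b=-1$ and $d_j=-d_b$, then $\cB(V)$ has a nontrivial split lifting.
\end{prop}

\begin{proof}
We may assume that $V$ is weak, and we drop the indices $b,j$. We first treat $V_0=V_b\oplus\kk z$. Work modulo the biideal generated by $\cI(V_b)$, $xz+zx$ and $z^2$, and put $t_r=y^r\cdot z$ and $s=w\cdot z$. Then
\[
t_1=yz+zy,\quad t_2=yt_1-t_1y,\quad s=xt_1-t_1x,\quad t_3=yt_2+(t_2+s)y.
\]
Since $a(d_j)=-1$, formula \eqref{eq:yd} gives
\begin{align*}
\rho(t_1)&=1\ot t_1+x\ot z, & \rho(t_2)&=1\ot t_2-x\ot t_1+w\ot z,\\
\rho(s)&=1\ot s, & \rho(t_3)&=1\ot t_3-(y+x)\ot s.
\end{align*}
By \eqref{eq:pi}, $s-x$ is primitive, and it is an eigenvector for $\Gamma$. The reduced coproduct of $y^2+xy$ is $-(y+x)\ot x$, so $t_3-y^2-xy$ is primitive modulo $s-x$. It is also an eigenvector. Indeed, $xy^2=y^2x+xw$ and $x\cdot x=0$, so for $\lambda\in\kk$ we have, modulo $s-x$,
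\[
(y+\lambda x)^3\cdot z=t_3+\lambda w,\qquad (y+\lambda x)^2+x(y+\lambda x)=y^2+xy+\lambda w.
\]
We obtain a Hopf algebra $\cU_0$, defined by $\cI(V_b)$ and
\begin{equation}\label{eq:spor}
z^2=0,\quad xz+zx=0,\quad xt_1-t_1x=x,\quad yt_2+t_2y=y^2.
\end{equation}

By Lemma \ref{lem:cg}, $[L_j,L_j]$ is the simple object generated by $z^2$. Together with Lemma \ref{lem:L}, this shows that the leading terms of our relations generate $\cI(V_0)$. So $\cU_0$ is a lifting provided that $V_0$ embeds in it. A nonzero subobject of $V_0$ contains $x$ or $z$, and $z=0$ implies $x=0$ by \eqref{eq:spor}. Thus it suffices to show that $x\ne0$. On the supercommutative algebra $\kk[\xi,\omega]$, with $\xi$ odd and $\omega$ even, let
\[
x\mapsto\xi,\qquad y\mapsto\omega\partial_\xi-\xi\omega\partial_\omega,\qquad z\mapsto-\xi\partial_\omega.
\]
Then $w\mapsto\omega$, $t_1\mapsto-\xi\partial_\xi-\omega\partial_\omega$ and $t_2\mapsto-\xi\omega\partial_\omega$, and all the relations hold. Hence $\cU_0$ is a nontrivial lifting. The elements $z$, $t_1$ and $t_2-y$ are eigenvectors for $\Gamma$ that lift a basis of $L_j$. The PBW monomials in them, multiplied by $\cB(V_b)$, give a splitting.

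Now let $V=V_0\oplus V'$. By \eqref{eq:split}, $\cB(V)=\cB(L')\#\cB(V_0)$, where $L'$ is the sum of the other blocks and of the modules $M=\cB(V_b)\cdot z_k$, $k\neq j$. Here $z$ acts on $L'$ by zero, because $j$ is symmetric. We make $L'$ a Yetter--Drinfeld module over $\cU_0\#\kk\Gamma$ by changing only the action of $z$ on the modules $M$. Let $e$ be the projection of $M$ onto the span of the $E^{2r}z_k$ along the $E^{2r+1}z_k$, and let $z$ act by $G=Fe$. From $eE=E(1-e)$, $eF=F(1-e)$ and $E^2F-FE^2=E$ we get
\[
G^2=0,\qquad E^2G-GE^2=Ee,\qquad E(Ee)+(Ee)E=E^2,\qquad FG+GF=F^2.
\]
As $x$ acts by zero, the first three identities give \eqref{eq:spor}. The coaction is determined by $F$, and equals
\[
\rho(m)=\sum_{r\ge0}\Big(\frac{(-w)^r}{r!}\ot F^{2r}m+\frac{x(-w)^r}{r!}\ot F^{2r+1}m\Big).
\]
In $\cU_0$ we have $z\cdot x=0$ and $z\cdot w=-x$. So \eqref{eq:yd} for $v=z$ follows from $GF^2=F^2G$ and $FG+GF=F^2$.

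The coefficients of the coaction of $L'$ act as before, so the braiding of $L'$ is unchanged. Therefore $\cB(L')\#\cU_0$, with the tensor product filtration, is a nontrivial split lifting of $\cB(V)$.
\end{proof}

\section{A necessary and sufficient condition for rigidity}

\begin{thm}\label{thm:main}
Let $V$ be a sum of blocks and points, in its faithful realization, with $\GK\cB(V)<\infty$. Then $\cB(V)$ is rigid as a braided bialgebra if and only if none of the following holds.
\begin{enumerate}
\item[(a)] $\dim V>1$, and some point has degree $0$, or degree $-d_b$ for a block $b$, or degree $-2d_b$ for a block with $\ep_b=-1$.
\item[(b)] There are points $i,j,k$ of $\Vw$, with $i$ symmetric and $k\notin\{i,j\}$, and integers $0\le m_b\le\min(n_{ib},n_{jb})$ such that
\[
d_k=d_i+d_j+\sum_bm_bd_b
\]
and, if $i=j$, also $q_i\prod_b(-1)^{m_b}\ep_b^{\lfloor m_b/2\rfloor}=-1$.
\item[(c)] There is a central datum.
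\end{enumerate}
\end{thm}

We need two more lemmas. The first allows us to study one multidegree at a time. Fix a multigraded complement $C$ to $\cI(L)$ in $T(L)$ which is a subobject in $\cC$; it contains $L$. A flat biideal is the kernel of a unique projection $p\colon T(L)\to C$. We write $p=\sum_\delta p_\delta$, where $p_\delta$ lowers the multidegree by $\delta$. Then $p_0$ is the projection along $\cI(L)$, and $\nu(\delta)>0$ for all other nonzero terms.

\begin{lem}\label{lem:ray}
If there is a flat biideal different from $\cI(L)$, then there is one for which all $\delta$ with $p_\delta\ne0$ lie on a single ray from the origin.
\end{lem}

\begin{proof}
Choose finitely many multihomogeneous generators $r_i$ of $\cI(L)$. Let $\Sigma$ be the finite nonempty set of those $\delta$ for which some $p_\delta(r_i)$ is nonzero. The map $p$ can be computed by repeatedly replacing $r_i$ by $p(r_i)$. So every $\delta$ with $p_\delta\ne0$ lies in the monoid generated by $\Sigma$. Choose a vertex of the convex hull of the points $\delta/\nu(\delta)$, $\delta\in\Sigma$. There is an integral linear form $\ell$ that vanishes on the ray through this vertex and is positive on the elements of $\Sigma$ off the ray.

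For $t\in\kk^\times$, the map $p^t=\sum_\delta t^{\ell(\delta)}p_\delta$ is conjugate to $p$ by a Hopf automorphism of $T(L)$ that rescales the $L_j$. The conditions for the kernel of a projection onto $C$ to be a biideal are polynomial identities in the projection. So they hold for $p^t$ at $t=0$ as well. The kernel of this limit is flat, and it does not contain all the $r_i$.
\end{proof}

\begin{lem}\label{lem:trace}
Let $l$ be a symmetric point. Suppose that $L_l$ is a color Lie superalgebra in $\cC$, possibly abelian, that acts on some $L_k$ by a nonzero morphism of $\cC$. Then $d_l=0$, or $d_l=-d_b$ with $\ep_b=1$, or $d_l=-2d_b$ with $\ep_b=-1$.
\end{lem}

\begin{proof}
Since $L_l$ is simple, the action identifies it with an $\fs$-submodule $\fg$ of $\End(L_k)$ that is closed under commutators. An operator commuting with all $F_b$ is determined by its value on the highest vector of $L_k$, and the homogeneous components of $L_k$ are lines. So $\End(L_k)$ is multiplicity free. Its degrees lie in $\bigoplus_b\Z d_b$, so its simple submodules are self-dual. The color supertrace form $\str(fg)$ is invariant and nondegenerate. It follows that this form is nondegenerate on $\fg$, and that $\fg$ is orthogonal to every other simple submodule.

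Let $v\in\fg$ be a singular vector, so that $v$ has degree $d_l$, and choose a homogeneous $v'\in\fg$ with $\str(vv')\neq0$. If $d_l\ne0$, then $a_b(d_l)\ne0$ for some $b$, and
\[
\str\big(a_b[v,v']\big)=\str\big([a_b,v]v'\big)=a_b(d_l)\str(vv')\ne0.
\]
As $[v,v']\in\fg$, the image of $\fs_b$ in $\End(L_k)$ is not orthogonal to $\fg$, so it equals $\fg$. The singular vector of $\fs_b$ is $F_b$ if $\ep_b=1$ and $F_b^2$ if $\ep_b=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that each condition gives a nontrivial split lifting.

Suppose (a) holds. If $d_j=0$ and $V=V'\oplus\kk z_j$, take the Ore extension of $\cB(V')$ in which the primitive element $z_j$ acts by the degree derivation. In the other cases $b$ and $j$ belong to $\Vw$, by Theorem \ref{thm:aah}, and $j$ is symmetric. If $d_j=-d_b$ and $\ep_b=-1$, use Proposition \ref{prop:spor}. In the two remaining cases $L_j\cong\fs_b$ as graded $\fs$-modules. Transport the bracket of $\fs_b$ to $L_j$, extend it by zero, and apply Propositions \ref{prop:lie} and \ref{prop:red}(1).

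Suppose (b) holds. Lemma \ref{lem:cg} gives a nonzero morphism $L_i\ot L_j\to L_k$, which is antisymmetric if $i=j$. Extend it to $\mu\colon S\ot L\to L$, by antisymmetry if $j$ is symmetric and by zero on all other summands. Since $k\notin\{i,j\}$, all iterated brackets vanish. So Propositions \ref{prop:lie} and \ref{prop:red}(1) apply again. If (c) holds, use Proposition \ref{prop:central}.

Conversely, suppose that none of the conditions holds, and let $\cU$ be a nontrivial split lifting.

\emph{Step 1: removing the Cyclop components.} Let $X$ be one of them, with block $b$. For each degree $d$ of $X$ there is a degree $d'$ of $X$ with $\tb(d,d')=-1$, and no degree of $V$ outside $X$ has this property. Let $v$ lie in a summand of $X$ and $v'$ in a summand outside $X$. Then $[v,v']$ is primitive in $\cU$, and so lies in $X$. The function $a_b$ takes different values on the summands of $X$ and vanishes on the degree of $v'$. Hence $[v,v']\ne0$ would force $v'$ to have degree $0$, giving (a).

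Suppose that $\cI(X)$ does not vanish in $\cU$, and take $\alpha$ of least total degree such that $\cI(X)_\alpha$ does not vanish. Its image is primitive. Compose $T(X)_\alpha\to\cU$ with a retraction onto $V$ and the projection onto a suitable summand. We get a morphism that annihilates $\cI'(X)_\alpha$ but not $\cI(X)_\alpha$. By Lemma \ref{lem:cyclop}, the summand is not in $X$. Having the degree of $T(X)_\alpha$, it is then a point that commutes with all of $V$. This gives (c).

Let $\cU'\subseteq\cU$ be the subalgebra generated by $\Vw$. Comparing degrees, $P(\cU')=\Vw$. The tensor product of $\cU'$ and the Nichols algebras of the Cyclop components maps onto $\cU$. The map is injective on primitive elements, so it is an isomorphism. Thus $\cU'$ is a nontrivial lifting of $\cB(\Vw)$, and $\Vw$ is a direct summand of it.

\emph{Step 2: the first deformed relation.} By Proposition \ref{prop:red}(2), there is a flat biideal $\cJ\ne\cI(L)$. We may take it as in Lemma \ref{lem:ray}. Put $K=T(L)/\cJ$. By Lemma \ref{lem:first}, there are $\alpha$ and $k$ such that $p$ annihilates $\cI'(L)_\alpha$ and induces a nonzero morphism $R(L)_\alpha\to L_k$. The ray is spanned by $\delta=\alpha-\alpha_k$. Since $\cI(L)$ is generated by $[S,L]$ and $\cI(N)$, there are three cases.

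Suppose $\alpha=\alpha_i+\alpha_j$, with $i$ symmetric and $k\notin\{i,j\}$. Then $R(L)_\alpha$ is isomorphic to $L_i\ot L_j$ if $i\ne j$, and to the antisymmetric part of $L_i\ot L_i$ if $i=j$. Lemma \ref{lem:cg} gives (b).

Suppose $\alpha=\alpha_l+\alpha_k$. Then $d_l\in\bigoplus_b\Z d_b$, so $l$ is symmetric. For every point $m$, the subspace $[L_l,L_m]$ of $K$ is primitive. Since $\delta=\alpha_l$, it lies in $L_m$. Hence the commutator of $K$ makes $L_l$ a color Lie superalgebra acting nontrivially on $L_k$. Lemma \ref{lem:trace} gives (a); note that $\dim V>1$, because a single point of degree $0$ has no relations.

Suppose finally that $R(L)_\alpha=R(N)_\alpha$. By Proposition \ref{prop:akm}, $k$ is symmetric, so the coefficient of $\alpha_k$ in $\delta$ is $-1$. Thus $K$ is multigraded once $Z=L_k$ is given the multidegree $\alpha$. No vector $\alpha_k+\alpha_m-\alpha_{m'}$ lies on the ray, so $[Z,L]=0$ in $K$. Let $u\colon K\to Z$ be the morphism given by $p$ followed by the projection onto $Z$. It is supported on $K_\alpha$. For $r\in\cI(N)_{2\alpha}$, every term of $p(r)$ contains a letter from $Z$, so the image of $r$ lies in $ZK_\alpha$. For $z\in Z$ and $v\in K_\alpha$,
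\[
(u\ot u)\Delta(zv)=(\id+c)\big(z\ot u(v)\big).
\]
Hence the pullback of $u$ to $T(N)$ satisfies \eqref{eq:sym} and is a central datum. This gives (c).

In each case we have reached a contradiction.
\end{proof}

\begin{cor}\label{cor:rigid}
Let $V$ be a sum of blocks and points with $\GK\cB(V)<\infty$. Suppose that no point has label $1$, and that $n_{jb}=0$ for all points $j$ and blocks $b$ of $\Vw$ with $\ep_b=-1$. Then $\cB(V)$ is rigid.
\end{cor}

\begin{proof}
No vertex of $L$ has label $1$. Each of (a) and (c) would produce such a vertex. Condition (b) would give a nonzero morphism $R(L)\to L$, contrary to Proposition \ref{prop:akm}.
\end{proof}

\begin{cor}\label{cor:diag}
Let $V$ be of diagonal type with finite root system and arbitrary labels. Then $\cB(V)$ is rigid if and only if $\Hom(R(V),V)=0$ in the faithful realization.
\end{cor}

\begin{proof}
The condition is sufficient by Lemma \ref{lem:first}. For the converse, note that $L=V$. If a nonzero relation $[z_i,z_j]$, with $i$ symmetric, has the degree of $z_k$, then (a) holds when $k\in\{i,j\}$ and (b) holds otherwise. If a minimal relation of $N$ has the degree of $z_k$, then $k$ is symmetric by Proposition \ref{prop:akm}. In that case (c) holds, since \eqref{eq:sym} is automatic.
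\end{proof}

\section{Examples}

\subsection{One block and one point}\label{ss:three}

By Corollary \ref{cor:rigid}, the Jordan and super Jordan planes and both Cyclop algebras are rigid. So is every algebra in \cite{AAH} formed from Jordan blocks and points with labels different from $1$.

Let $V=V_b\oplus\kk z_j$ be connected, with $\GK\cB(V)<\infty$. Conditions (b) and (c) require at least two points. Hence $\cB(V)$ is rigid except in the following three cases, named as in \cite{AAH}:
\[
\begin{array}{c|cccc}
&\ep_b&q_j&\text{ghost}&\chi_j(g_b)\\ \hline
\mathfrak L(1,2)&1&1&2&1\\
\mathfrak L_-(1,2)&-1&1&2&1\\
\mathfrak L_-(-1,1)&-1&-1&1&-1
\end{array}
\]
Nontrivial deformations are given, respectively, by $U(\mathfrak{sl}_2)\#\cB(V_b)$, by $U(\mathfrak{osp}(1|2))\#\cB(V_b)$ and by the algebra \eqref{eq:spor}. The last one shows that the second hypothesis of Corollary \ref{cor:rigid} cannot be dropped.

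Now take $\ep_b=q_j=\chi_j(g_b)=1$ and ghost $2m$, with $m\ge3$ odd. Then $d_j=-md_b$, and Lemma \ref{lem:cg} gives a nonzero morphism $R(L)\to L$. Nevertheless $\cB(V)$ is rigid. So the degrees of the relations do not decide rigidity once blocks are present.

\subsection{Braided Lie algebras}

When all points are symmetric, the deformations themselves can be described.

\begin{thm}
Let $V$ be weak, with all points symmetric, and suppose that the hypothesis of Proposition \ref{prop:red}(2) holds. Then the split liftings of $\cB(V)$ are in bijection with the color Lie brackets on $L$ that are morphisms of $\cC$. The lifting attached to a bracket is $U(L)\#\Bb$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:red}, the split liftings correspond to flat biideals $\cJ$. The commutator of $T(L)/\cJ$ defines a bracket on $L=P(T(L)/\cJ)$. The biideal $\cJ$ contains the flat biideal that Proposition \ref{prop:lie} attaches to this bracket, so the two coincide.
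\end{proof}

For instance, decompose a simple Lie algebra under a principal $\mathfrak{sl}_2$. We obtain a nontrivial deformation of the Nichols algebra of one Jordan block and of points with label $1$, whose ghosts are twice the exponents. This braiding is connected, and it is neither symmetric nor diagonal.

\subsection{Intermediate growth}\label{ss:growth}

Let $\zeta$ be a primitive cube root of unity. Choose degrees $d_1,d_2$ with $\beta(d_1,d_1)=-1$, $\beta(d_2,d_2)=\zeta$ and $\beta(d_1,d_2)=\beta(d_2,d_1)=1$. Let $V$ be the sum of three points of degrees $d_1$, $d_2$ and $d_1+d_2$. The labels are $-1,\zeta,-\zeta$, so none equals $1$. The proof of Proposition \ref{prop:lie} uses no growth hypothesis. Applied to $S=\kk z_1$, acting by $z_2\mapsto z_3\mapsto0$, it shows that $\cB(V)$ is not rigid.

With $q=-\zeta$, the diagram of $z_2,z_3$ has vertices $q^4,q$ and edge $q^{-4}$. This is Cartan type $A_2^{(2)}$. For generic $q$, the Nichols algebra has the Hilbert series of the enveloping algebra of the positive part of this affine Lie algebra \cite[Chapter 33]{Lu}. The homogeneous components of that positive part have bounded dimension, and the ranks of the quantum symmetrizers can only drop under specialization. Hence $\log\dim\cB(V)_n=O(\sqrt n)$. So the rigidity theorem of \cite{AKM} fails for diagonal braidings of subexponential growth.

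\begin{thebibliography}{AAH2}

\bibitem[AAH]{AAH} N. Andruskiewitsch, I. Angiono and I. Heckenberger, \emph{On finite GK-dimensional Nichols algebras over abelian groups}, Mem. Amer. Math. Soc. \textbf{271} (2021), no. 1329; arXiv:1606.02521.

\bibitem[AAH2]{AAH2} N. Andruskiewitsch, I. Angiono and I. Heckenberger, \emph{Liftings of Jordan and super Jordan planes}, arXiv:1512.09271; corrigendum, arXiv:2203.03350.

\bibitem[ADP]{ADP} N. Andruskiewitsch, F. Dumas and H. Pe\~na Pollastri, \emph{On the double of the Jordan plane}, Ark. Mat. \textbf{60} (2022), 213--229.

\bibitem[AP]{AP} N. Andruskiewitsch and H. Pe\~na Pollastri, \emph{On the double of the (restricted) super Jordan plane}, arXiv:2008.01234.

\bibitem[An]{An} I. Angiono, \emph{On Nichols algebras of diagonal type}, J. Reine Angew. Math. \textbf{683} (2013), 189--251.

\bibitem[An2]{An2} I. Angiono, \emph{Distinguished pre-Nichols algebras}, Transform. Groups \textbf{21} (2016), 1--33.

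\bibitem[AGI]{AGI} I. Angiono and A. Garc\'ia Iglesias, \emph{Finite GK-dimensional Nichols algebras of diagonal type and finite root systems}, arXiv:2212.08169.

\bibitem[AKM]{AKM} I. Angiono, M. Kochetov and M. Mastnak, \emph{On rigidity of Nichols algebras}, J. Pure Appl. Algebra \textbf{219} (2015), 5539--5559; arXiv:1412.2147.

\bibitem[ASc]{ASc} \emph{On the Andruskiewitsch--Schneider conjecture}, preprint (2026), arXiv:2612.22198.

\bibitem[DH]{DH} D. \v Z. Djokovi\'c and G. Hochschild, \emph{Semisimplicity of $2$-graded Lie algebras II}, Illinois J. Math. \textbf{20} (1976), 134--143.

\bibitem[H]{H} I. Heckenberger, \emph{Classification of arithmetic root systems}, Adv. Math. \textbf{220} (2009), 59--124.

\bibitem[HS]{HS} I. Heckenberger and H.-J. Schneider, \emph{Yetter--Drinfeld modules over bosonizations of dually paired Hopf algebras}, Adv. Math. \textbf{244} (2013), 354--394.

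\bibitem[HV]{HV} I. Heckenberger and L. Vendramin, \emph{Bosonization of curved Lie bialgebras}, arXiv:2209.02115.

\bibitem[Li]{Li} B. Li, \emph{Reflections of Nichols algebras in braided monoidal categories}, arXiv:2611.08900.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, Boston, 1993.

\bibitem[Me]{Me} E. Meir, \emph{Geometric perspective on Nichols algebras}, arXiv:1907.11490.

\bibitem[Sch]{Sch} M. Scheunert, \emph{Generalized Lie algebras}, J. Math. Phys. \textbf{20} (1979), 712--720.

\end{thebibliography}

\end{document}
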